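\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\JIrr}{\mathrm{JIrr}}
\newcommand{\MIrr}{\mathrm{MIrr}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}

\title{Shellability and extremality in irredundant lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a finite lattice irredundant if no lower cover of an element lies above the meet of two other lower covers, and dually. Semidistributive, semidistrim and polygonal lattices are irredundant. We prove that an irredundant lattice is shellable if and only if it is extremal, if and only if it is sequentially Cohen--Macaulay. The hypothesis is optimal, in the sense that every lattice whose intervals are all extremal is irredundant. A one-sided version determines the shellable join-semidistributive lattices: they are those whose upper intervals are all join-extremal. These results extend theorems of Segovia and of Chen and Segovia. As applications, we show that a semidistrim lattice is shellable exactly when it is trim, and we characterize the shellable join-congruence uniform lattices by their doubling steps.
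\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{Every poset and lattice below is finite. The terms used here without a definition are explained in Section \ref{sec:background}.}

The length of a lattice is at most its number of join-irreducible elements, and at most its number of meet-irreducible elements. Following G.~Markowsky \cite{Mar92}, the lattice is \emph{join-extremal} if the first bound is attained, \emph{meet-extremal} if the second is, and \emph{extremal} if both are. In general these counting conditions are unrelated to shellability. The diamond $M_3$ is shellable and not extremal, while every lattice, shellable or not, is an interval of an extremal lattice \cite[Theorem 14]{Mar92}.

The situation changes under semidistributivity. A semidistributive lattice is extremal if and only if it is left modular \cite{TW19,Muh23}, and left modular lattices are $EL$-shellable \cite{Liu99}. A.~Segovia proved that a congruence uniform lattice is shellable if and only if it is extremal \cite[Theorem 1.3]{Seg25}. The strongest result we know of is due to S.~Chen and A.~Segovia \cite{CS26}, who extended this equivalence to all semidistributive lattices. They also showed that a shellable join-semidistributive lattice is join-extremal, and that the converse is false. This leaves two problems: to decide which join-semidistributive lattices are shellable, and to find how far the equivalence between shellability and extremality extends. We solve both.

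We call a lattice \emph{lower irredundant} if $x\wedge z\not\leq y$ whenever $x,y,z$ are three distinct lower covers of the same element. We call it \emph{irredundant} if it and its dual are lower irredundant. Join-semidistributive lattices are lower irredundant. The irredundant lattices include the semidistrim lattices of C.~Defant and N.~Williams \cite{DW23}, hence all semidistributive and all trim lattices, as well as the polygonal lattices of N.~Reading \cite{Rea16}. Our statements also involve a weak consequence of the sequential Cohen--Macaulay property. A lattice is \emph{skeleton-connected} if, in each of its open intervals, the pure skeleta of positive dimension are connected.

\begin{theorem}\label{thm:twosided}
For an irredundant lattice $L$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is extremal.
\item[$(ii)$] $L$ is join-extremal or meet-extremal.
\item[$(iii)$] Every interval of $L$ is extremal.
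\item[$(iv)$] $L$ is $EL$-shellable.
\item[$(v)$] $L$ is shellable.
\item[$(vi)$] $L$ is sequentially Cohen--Macaulay over some field.
\item[$(vii)$] $L$ is skeleton-connected.
\end{itemize}
Moreover, any lattice satisfying $(iii)$ is irredundant.
\end{theorem}

The last sentence shows that the hypothesis is the right one. Take any class of lattices that is closed under intervals and whose shellable members are extremal. Intervals inherit shellability, so the shellable members satisfy $(iii)$, and are therefore covered by Theorem \ref{thm:twosided}. Conditions $(vi)$ and $(vii)$ appear to be new even for congruence uniform lattices. Left modularity, which is the route from extremality to shellability in the semidistributive case, cannot be added to the list (Example \ref{ex:cube}).

Our second theorem needs only half of the hypothesis.

\begin{theorem}\label{thm:onesided}
For a lower irredundant lattice $L$, and in particular for a join-semidistributive lattice, the following are equivalent:
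\begin{itemize}
\item[$(i)$] The interval $[a,\one]$ is join-extremal for every $a\in L$.
\item[$(ii)$] $L$ is comodernistic.
\item[$(iii)$] $L$ is $EL$-shellable.
\item[$(iv)$] $L$ is vertex decomposable.
\item[$(v)$] $L$ is shellable.
\item[$(vi)$] $L$ is sequentially Cohen--Macaulay over some field.
\item[$(vii)$] $L$ is skeleton-connected.
\end{itemize}
Moreover, any lattice satisfying $(i)$ is lower irredundant.
\end{theorem}

In particular, shellability of a join-semidistributive lattice can be tested in time polynomial in its size. For these lattices, the implication $(v)\Rightarrow(i)$ follows by applying \cite{CS26} to intervals, and K.~Matsushita, S.~Miyashita and K.~Tani \cite{MMT26} characterized the (pure) Cohen--Macaulay case. Both papers follow the canonical join-irreducible labels along adjacent maximal chains. That labelling is not available in our setting, and we work instead with left modular coatoms.

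J.~Schweig and R.~Woodroofe \cite{SW17} call a lattice \emph{comodernistic} if each of its intervals has a left modular coatom, and they prove that such lattices are shellable. The heart of this paper is a converse. It holds for the \emph{lower split} lattices of Definition \ref{def:split}, which include the lower irredundant and the lower semimodular lattices.

\begin{theorem}\label{thm:split}
For a lower split lattice, the properties of being comodernistic, shellable, sequentially Cohen--Macaulay over some field, and skeleton-connected are equivalent.
\end{theorem}

Section \ref{sec:background} collects the background. In Section \ref{sec:main} we prove Theorems \ref{thm:split}, \ref{thm:onesided} and \ref{thm:twosided}, in this order. Section \ref{sec:applications} applies them to semidistrim, polygonal and join-congruence uniform lattices, and Section \ref{sec:questions} contains open questions.

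\section{Background}\label{sec:background}

\subsection{Vocabulary on posets and lattices}

The words \emph{below} and \emph{above} allow equality. We write $x\lessdot y$ if $y$ covers $x$, and then call $x$ a \emph{lower cover} of $y$. The least and greatest elements of a lattice $L$ are $\zero$ and $\one$. The \emph{coatoms} are the lower covers of $\one$, and \emph{atoms} are defined dually. The intervals $[a,\one]$ are the \emph{upper} intervals, and the intervals $[\zero,b]$ are the \emph{lower} intervals.

A chain with $k+1$ elements has \emph{length} $k$. We write $\ell(L)$ for the largest length of a chain of $L$, and $\ell(a,b)$ for $\ell([a,b])$. The \emph{spine} of $L$ is the union of its chains of length $\ell(L)$. A coatom $m$ of $[a,b]$ is \emph{high} in $[a,b]$ if $\ell(a,m)=\ell(a,b)-1$. Every interval with at least two elements has a high coatom.

An element $j$ is \emph{join-irreducible} if it has exactly one lower cover, denoted $j_*$. These elements form the set $\JIrr(L)$, and $\MIrr(L)$ is defined dually.

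\subsection{Extremal lattices}

Let $J(y)$ be the set of join-irreducible elements below $y$. Then $J(y)=\JIrr([\zero,y])$ and $y=\bigvee J(y)$. So $J(y)$ grows strictly along a chain, which gives
\begin{equation}\label{eq:bound}
\ell(L)\leq|\JIrr(L)|.
\end{equation}
Join-extremality means equality in \eqref{eq:bound}. The next decomposition goes back to \cite{Mar92}, and we include its proof.

\begin{lemma}\label{lem:markowsky}
Let $m$ be a high coatom of a join-extremal lattice $L$. Then exactly one join-irreducible element $j$ is not below $m$, and:
\begin{itemize}
\item[$(1)$] $L=[\zero,m]\sqcup[j,\one]$.
\item[$(2)$] If $y\geq j$, then $y\wedge m\lessdot y$ and $y=(y\wedge m)\vee j$.
\item[$(3)$] Every lower interval of $L$ is join-extremal.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\JIrr(L)|>|J(m)|\geq\ell(\zero,m)=|\JIrr(L)|-1$. This gives $j$, and shows that $[\zero,m]$ is join-extremal. An element that is not below $m$ is above some join-irreducible element that is not below $m$, which proves $(1)$. For $y\geq j$ we have $J(y\wedge m)=J(y)\setminus\{j\}$, which proves $(2)$.

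By induction on $|L|$, the interval $[\zero,y]$ is join-extremal when $y\leq m$. When $y\geq j$, we deduce that $|J(y)|=\ell(\zero,y\wedge m)+1\leq\ell(\zero,y)$. With \eqref{eq:bound}, this proves $(3)$.
\end{proof}

By $(3)$, if all upper intervals of a lattice are join-extremal, then so are all its intervals.

\subsection{Semidistributive lattices and their relatives}\label{sec:relatives}

A lattice is \emph{join-semidistributive} if $y\vee x=y\vee z$ always implies $y\vee(x\wedge z)=y\vee x$. It is \emph{semidistributive} if its dual has this property too.

A \emph{polygon} is an interval that is the union of two maximal chains meeting only at their ends. A lattice is \emph{polygonal} if $[x\wedge z,b]$ is a polygon for any two distinct lower covers $x,z$ of an element $b$, and the dual condition also holds \cite{Rea16}.

For the definition of \emph{semidistrim} lattices we refer to \cite{DW23}. We use only the following part of it. A semidistrim lattice has a distinguished bijection $\kappa:\JIrr(L)\to\MIrr(L)$ with $j\not\leq\kappa(j)$. Each cover $x\lessdot y$ has a label $j_{xy}\in\JIrr(L)$ satisfying $j_{xy}\leq y$ and $x\leq\kappa(j_{xy})$. Finally, $j\leq\kappa(j')$ whenever $j\neq j'$ label two covers with the same top, or two covers with the same bottom.

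\subsection{Left modular lattices}

An element $m$ is \emph{left modular} if $(b\vee m)\wedge c=b\vee(m\wedge c)$ for all $b<c$. Equivalently, no cover $b\lessdot c$ satisfies both $b\wedge m=c\wedge m$ and $b\vee m=c\vee m$ \cite{LS00}. A lattice is \emph{left modular} if some maximal chain consists of left modular elements, and \emph{trim} if it is also extremal. It is \emph{comodernistic} if every interval with at least two elements has a coatom that is left modular in that interval. For coatoms we use the following criterion.

\begin{lemma}[\cite{SW17}]\label{lem:criterion}
A coatom $m$ is left modular if and only if $y\wedge m\lessdot y$ for every $y\not\leq m$.
\end{lemma}

The next lemma is also close to observations in \cite{SW17}.

\begin{lemma}\label{lem:restrict}
Let $m$ be a left modular coatom of $L$, and let $a\leq b$ with $a\leq m$ and $b\not\leq m$. Then $b\wedge m$ is a left modular coatom of $[a,b]$, and it is high in $[a,b]$.
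\end{lemma}

\begin{proof}
If $y\in[a,b]$ is not below $b\wedge m$, then $y\not\leq m$, so $y\wedge(b\wedge m)=y\wedge m\lessdot y$. This gives the first claim. Let $c_0<\dots<c_k$ be a longest chain of $[a,b]$, and let $c_i$ be its last element below $m$. For $i<t<k$ we have $c_t\wedge m<c_{t+1}\wedge m$, since equality would put $c_t$ strictly between $c_{t+1}\wedge m$ and $c_{t+1}$. Hence $c_0<\dots<c_i\leq c_{i+1}\wedge m<\dots<c_k\wedge m$, and $\ell(a,b\wedge m)\geq k-1$.
\end{proof}

\subsection{Doublings}

Let $C$ be a nonempty convex subset of a lattice $K$, and let $I(C)$ be the set of elements lying below some element of $C$. Day's \emph{doubling} $K[C]$ \cite{Day79} is the lattice
\[
\big(I(C)\times\{0\}\big)\ \sqcup\ \big(((K\setminus I(C))\cup C)\times\{1\}\big),
\]
ordered as a subposet of $K\times\{0<1\}$. The lattices built from the one-element lattice by repeated doubling are \emph{congruence normal}. Such a lattice is \emph{join-congruence uniform} if each doubled set has a minimum, and \emph{congruence uniform} if each is an interval. Join-congruence uniform lattices are join-semidistributive \cite{Day79}.

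\begin{lemma}[{see \cite[Section 2.5]{Seg25}}]\label{lem:doubling}
If $C$ has a minimum, then $|\JIrr(K[C])|=|\JIrr(K)|+1$. Furthermore $\ell(K[C])=\ell(K)+1$ if $C$ meets the spine of $K$, and $\ell(K[C])=\ell(K)$ if it does not.
\end{lemma}

In view of \eqref{eq:bound}, when $C$ has a minimum, $K[C]$ is join-extremal if and only if $K$ is join-extremal and $C$ meets its spine. This is the induction step in \cite[Section 3.2]{Seg25}.

\subsection{Shellability}

The \emph{order complex} $\Delta(L)$ has the chains of $L$ as faces, and we attribute its properties to $L$. It is unchanged when $L$ is replaced by its dual. Shellability and vertex decomposability are meant in the nonpure sense of A.~Bj\"orner and M.~Wachs \cite{BW96,BW97}. A lattice is \emph{$EL$-shellable} if its covers can be labelled so that each interval has a unique maximal chain with increasing labels, and this chain comes lexicographically first.

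The \emph{pure $d$-skeleton} of a complex is generated by its $d$-dimensional faces. A complex is \emph{sequentially Cohen--Macaulay} over a field if all its pure skeleta are Cohen--Macaulay over that field \cite{Duv96}. For any lattice and any field we have
\begin{equation}\label{eq:general}
EL\text{-shellable}\Rightarrow\text{vertex decomposable}\Rightarrow\text{shellable}\Rightarrow\text{sequentially Cohen--Macaulay};
\end{equation}
see \cite[Section 11]{BW97} and \cite[Section III.2]{Sta96}. We state skeleton-connectedness in the form in which it will be used.

\begin{definition}\label{def:connected}
A lattice is \emph{skeleton-connected} if the following holds for every interval $[a,b]$ and every $r\geq3$. Any two maximal chains of $[a,b]$ of length at least $r$ are the ends of a sequence of maximal chains of $[a,b]$, all of length at least $r$, in which consecutive chains share an element other than $a$ and $b$.
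\end{definition}

This property passes to intervals and to the dual. It is a lattice form of the sequential Serre condition $(S_2)$ of \cite{HTYZ11}.

\begin{lemma}\label{lem:cm}
A lattice that is sequentially Cohen--Macaulay over some field is skeleton-connected.
\end{lemma}

\begin{proof}
Suppose that $[a,b]$ has a maximal chain of length at least $r\geq3$. Let $\sigma$ be the union of a maximal chain of $[\zero,a]$ and a maximal chain of $[b,\one]$. Let $\Gamma$ be the link of $\sigma$ in the pure $(|\sigma|+r-2)$-skeleton of $\Delta(L)$. Then $\Gamma$ is generated by the chains with $r-1$ elements in the open interval $(a,b)$. It is a link of dimension $r-2\geq1$ in a Cohen--Macaulay complex, so it is connected by Reisner's criterion \cite{Rei76}.

Every maximal chain of $[a,b]$ of length at least $r$ contains a vertex of $\Gamma$, and every edge of $\Gamma$ lies in such a chain. A path in $\Gamma$ therefore provides the required sequence.
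\end{proof}

\section{The main results}\label{sec:main}

\subsection{Irredundant and split lattices}

\begin{definition}\label{def:split}
A \emph{redundant triple} is a triple $(x,y,z)$ of distinct lower covers of one element such that $x\wedge z\leq y$. A lattice is \emph{lower irredundant} if it has no redundant triple. It is \emph{lower split} if each redundant triple satisfies $x\wedge z=x\wedge y$ or $x\wedge z=y\wedge z$.
\end{definition}

Both properties pass to intervals, and the first implies the second. Lower irredundance is the case of three lower covers in the dual of T.~McConville's crosscut-simplicial condition \cite{McC17}. A lower semimodular lattice is lower split: in a redundant triple we have $x\wedge z\leq x\wedge y<x$ and $x\wedge z\lessdot x$.

\begin{lemma}\label{lem:classes}
Join-semidistributive lattices are lower irredundant. Polygonal lattices and semidistrim lattices are irredundant.
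\end{lemma}

\begin{proof}
Let $x,y,z$ be distinct lower covers of $b$. In the join-semidistributive case, $y\vee x=y\vee z=b$ gives $y\vee(x\wedge z)=b$, so $x\wedge z\not\leq y$. In the polygonal case, $x$ and $z$ are the only coatoms of $[x\wedge z,b]$, so $y$ is not in this interval.

In the semidistrim case, $x\leq b\wedge\kappa(j_{xb})<b$ gives $x=b\wedge\kappa(j_{xb})$, and likewise for $y$ and $z$. The three labels are thus distinct. It follows that $j_{yb}\leq b\wedge\kappa(j_{xb})=x$, and similarly $j_{yb}\leq z$. But $j_{yb}\not\leq y$, because $y\leq\kappa(j_{yb})$. Hence $x\wedge z\not\leq y$.

The properties used in the last two cases are self-dual, so the dual lattice is lower irredundant as well.
\end{proof}

\subsection{Left modular coatoms in split lattices}

Theorem \ref{thm:split} will follow from a more precise statement.

\begin{theorem}\label{thm:key}
In a lower split, skeleton-connected lattice, every high coatom is left modular.
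\end{theorem}

\begin{proof}
We argue by induction on the size of the lattice $L$. The case $|L|\leq2$ is clear, so let $|L|>2$. Both hypotheses pass to intervals, so the theorem holds in every proper interval of $L$.

Put $h(x)=\ell(\zero,x)$. For coatoms $u\neq v$ we have $h(u\wedge v)\leq h(v)-1$. Write $u\rhd v$ if $u=v$ or $h(u\wedge v)=h(v)-1$. The induction hypothesis in $[\zero,v]$ gives:
\begin{equation}\label{eq:star}
\text{if $u\rhd v$ and $u\neq v$, then $u\wedge v$ is a left modular coatom of $[\zero,v]$.}
\end{equation}

\smallskip
\emph{Step 1: the relation $\rhd$ is transitive.} Let $x\rhd y\rhd z$, where we may assume that the three coatoms are distinct. We must show that $h(x\wedge z)\geq h(z)-1$. If $y\wedge z\leq x$, then $h(x\wedge z)\geq h(y\wedge z)=h(z)-1$.

Suppose that $y\wedge z\not\leq x$, and put $t=x\wedge y\wedge z$. By \eqref{eq:star}, $x\wedge y$ is a left modular coatom of $[\zero,y]$. Lemma \ref{lem:restrict}, applied in $[\zero,y]$ to the interval $[\zero,y\wedge z]$, gives
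\[
h(t)=h(y\wedge z)-1=h(z)-2.
\]
So we are done if $t<x\wedge z$. Otherwise $x\wedge z=t$. Then $(x,y,z)$ is a redundant triple with $x\wedge z<y\wedge z$. Since $L$ is lower split, $x\wedge y=x\wedge z$. Thus $x\wedge y<y\wedge z<y$, which contradicts $x\wedge y\lessdot y$.

\smallskip
\emph{Step 2: if $m$ is a high coatom, then $m\rhd v$ for every coatom $v$.} Let $S$ be the set of coatoms $v$ with $m\rhd v$. Suppose that some coatom is not in $S$. Choose such a coatom $v_0$ with $h(v_0)$ as large as possible, and put $r=h(v_0)+1$. As $|L|>2$, we have $h(v_0)\geq1$. If $h(v_0)=1$, then $m\wedge v_0=\zero$ and $m\rhd v_0$. Hence $r\geq3$.

Both $m\in S$ and $v_0\notin S$ lie on maximal chains of length at least $r$. Link these chains by a sequence as in Definition \ref{def:connected}. Each maximal chain contains exactly one coatom. So the sequence has two consecutive chains, sharing an element $t\notin\{\zero,\one\}$, whose coatoms are some $u\in S$ and some $v\notin S$. These chains pass through $t$ and have length at least $r$, so
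\[
h(t)+\ell(t,u)\geq r-1\qquad\text{and}\qquad h(v)\geq h(t)+\ell(t,v)\geq r-1.
\]
The choice of $v_0$ gives $h(v)\leq r-1$. Therefore
\begin{equation}\label{eq:tight}
h(v)=h(t)+\ell(t,v).
\end{equation}

We claim that some high coatom $w$ of $[t,\one]$ belongs to $S$. If $u$ is high in $[t,\one]$, take $w=u$. If not, any high coatom $w$ of $[t,\one]$ satisfies
\[
h(w)\geq h(t)+\ell(t,w)>h(t)+\ell(t,u)\geq r-1,
\]
so $w\in S$ by the choice of $v_0$.

In particular $w\neq v$. By induction, $w$ is left modular in the proper interval $[t,\one]$. Lemma \ref{lem:restrict} then gives $\ell(t,w\wedge v)=\ell(t,v)-1$. Using \eqref{eq:tight}, we obtain
\[
h(w\wedge v)\geq h(t)+\ell(t,w\wedge v)=h(v)-1.
\]
Thus $m\rhd w\rhd v$, and $v\in S$ by Step 1. This is a contradiction.

\smallskip
\emph{Step 3: a high coatom $m$ is left modular.} Let $y\not\leq m$. By Lemma \ref{lem:criterion}, we need $y\wedge m\lessdot y$. This is clear for $y=\one$. Otherwise $y$ is below a coatom $v\neq m$. By Step 2 and \eqref{eq:star}, $m\wedge v$ is a left modular coatom of $[\zero,v]$. As $y\not\leq m\wedge v$, we get $y\wedge m=y\wedge(m\wedge v)\lessdot y$.
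\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Comodernistic lattices are shellable \cite[Theorem 1.2]{SW17}. By \eqref{eq:general} and Lemma \ref{lem:cm}, shellable lattices are sequentially Cohen--Macaulay, and these are skeleton-connected. Finally, a lower split, skeleton-connected lattice is comodernistic, by Theorem \ref{thm:key} applied to each interval.
\end{proof}

\begin{remark}
T.~Li proved that comodernistic lattices are $EL$-shellable \cite{Li21}, so this property may be added to Theorem \ref{thm:split}. The hypothesis of that theorem cannot be dropped. The face lattice of a square is shellable, but opposite edges meet in $\zero$, so no coatom is left modular.
\end{remark}

\subsection{Shellability of lower irredundant lattices}

Three more results are needed for Theorem \ref{thm:onesided}. The first turns left modular coatoms into a count of join-irreducible elements.

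\begin{lemma}\label{lem:prime}
Let $m$ be a left modular coatom of a lower irredundant lattice $L$. Then exactly one join-irreducible element is not below $m$. In particular, if $[\zero,m]$ is join-extremal, then so is $L$.
\end{lemma}

\begin{proof}
Let $U=L\setminus[\zero,m]$. A minimal element of $U$ is not the join of the elements strictly below it, so it is join-irreducible. Conversely, a join-irreducible element $j\in U$ has $j_*=j\wedge m$ by Lemma \ref{lem:criterion}, so it is minimal in $U$. We must therefore show that $U$ has only one minimal element.

Suppose not. Choose $b$ minimal among the elements that are above two distinct minimal elements of $U$, and call these two elements $j$ and $j'$. They are incomparable, so $b$ has lower covers $x\geq j$ and $z\geq j'$. By the choice of $b$, the only minimal element of $U$ below $x$ is $j$, and the only one below $z$ is $j'$. Hence $x\neq z$ and $x\wedge z\notin U$. Now $y=b\wedge m$ is a lower cover of $b$, and it differs from $x$ and $z$ because it is not in $U$. Since $x\wedge z\leq y$, the triple $(x,y,z)$ is redundant, a contradiction.

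If $[\zero,m]$ is join-extremal, then $|\JIrr(L)|=\ell(\zero,m)+1\leq\ell(L)$, and we conclude by \eqref{eq:bound}.
\end{proof}

The next two results apply to arbitrary lattices.

\begin{lemma}\label{lem:necessary}
A lattice whose intervals are all join-extremal is lower irredundant.
\end{lemma}

\begin{proof}
Let $(x,y,z)$ be a redundant triple of lower covers of $b$, and put $a=x\wedge z$. Take $m$ and $j$ as in Lemma \ref{lem:markowsky} for the lattice $[a,b]$. All coatoms of $[a,b]$ other than $m$ are above $j$. Since $x\wedge z=a$ is not above $j$, one of $x$ and $z$ equals $m$, say $x=m$. Then $y,z\geq j$, and
$z=(z\wedge m)\vee j=a\vee j=j\leq y$.
This is impossible for distinct lower covers of $b$.
\end{proof}

The labelling below is obtained by repeating the decomposition of Lemma \ref{lem:markowsky}. Recursive decompositions into two intervals were studied in \cite{AHLN18}, and are used in \cite{TW19,DW23}.

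\begin{proposition}\label{prop:EL}
If every interval of $L$ is join-extremal, then $L$ and its dual are $EL$-shellable.
\end{proposition}

\begin{proof}
By induction on $|L|$, we construct a labelling of the covers by $\{1,\dots,\ell(L)\}$ such that, in each interval $[a,b]$ with $a<b$:
\begin{itemize}
\item[(a)] exactly one maximal chain $F$ has weakly increasing labels, and its labels increase strictly;
\item[(b)] the first label of $F$ is smaller than the label of any other cover $a\lessdot a'$ in $[a,b]$;
\item[(c)] the last label of $F$ is larger than the label of any other cover $b'\lessdot b$ in $[a,b]$.
\end{itemize}
This is enough. Indeed, if another maximal chain first leaves $F$ at an element $c$, then (b) for $[c,b]$ shows that $F$ is lexicographically smaller. For the dual lattice, negate the labels and use (c).

There is nothing to do if $|L|=1$. Otherwise put $n=\ell(L)$, and write $L=[\zero,m]\sqcup[j,\one]$ as in Lemma \ref{lem:markowsky}. Both parts have length less than $n$, so by induction they have suitable labellings with labels less than $n$. The remaining covers go from the first part to the second, and we call them \emph{crossing}. They are exactly the covers $y\wedge m\lessdot y$ with $y\geq j$. Give all of them the label $n$.

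Only the intervals $[a,b]$ with $a\leq m$ and $b\geq j$ need to be checked. If $a=b\wedge m$, the interval is a single cover. Suppose that $a<b\wedge m$. Every maximal chain of $[a,b]$ contains exactly one crossing cover. Its labels therefore increase weakly if and only if it consists of the increasing chain of $[a,b\wedge m]$ followed by $b\wedge m\lessdot b$. This proves (a). A cover $a\lessdot a'$ in $[a,b]$ either is crossing or lies in $[a,b\wedge m]$, so (b) follows from the induction hypothesis. Only one crossing cover ends at $b$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onesided}]
Let $L$ be any lattice satisfying $(i)$. By Lemma \ref{lem:markowsky}$(3)$, all its intervals are join-extremal. So $L$ is lower irredundant by Lemma \ref{lem:necessary}, and it satisfies $(iii)$ by Proposition \ref{prop:EL}. The implications $(iii)\Rightarrow(iv)\Rightarrow(v)\Rightarrow(vi)\Rightarrow(vii)$ are \eqref{eq:general} and Lemma \ref{lem:cm}.

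Now let $L$ be lower irredundant, hence lower split. Theorem \ref{thm:key}, applied to each interval, gives $(vii)\Rightarrow(ii)$. Under $(ii)$, Lemma \ref{lem:prime} shows by induction on their size that all intervals are join-extremal. This gives $(ii)\Rightarrow(i)$. Join-semidistributive lattices are included by Lemma \ref{lem:classes}.
\end{proof}

\subsection{Shellability of irredundant lattices}

Condition $(i)$ of Theorem \ref{thm:onesided} concerns all upper intervals. To reduce it to a condition on $L$ alone, we use that meet-extremality passes to upper intervals, together with the following fact.

\begin{proposition}\label{prop:meet}
If $L$ is lower irredundant and meet-extremal, then every upper interval of $L$ is join-extremal. In particular, $L$ is $EL$-shellable.
\end{proposition}

\begin{proof}
Upper intervals of $L$ are lower irredundant, and they are meet-extremal by the dual of Lemma \ref{lem:markowsky}$(3)$. It is thus enough to show that $L$ itself is join-extremal. We do this by induction on $|L|$, the case $|L|=1$ being clear.

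Let $p$ be the atom of a longest chain. The dual of Lemma \ref{lem:markowsky} gives an element $q$ such that $L=[\zero,q]\sqcup[p,\one]$ and
\begin{equation}\label{eq:up}
y\lessdot y\vee p\quad\text{and}\quad y=(y\vee p)\wedge q\qquad\text{for all }y\leq q.
\end{equation}
By induction, $L'=[p,\one]$ is join-extremal. We claim that $j\mapsto j\vee p$ is an injection from $\JIrr(L)\setminus\{p\}$ to $\JIrr(L')$.

If $j>p$, then $j_*\geq p$, so $j\vee p=j$ is join-irreducible in $L'$. Now let $j\leq q$, and put $s=j\vee p$. By \eqref{eq:up}, we have $j\lessdot s$ and $j_*\vee p<s$. Choose $y$ with $j_*\vee p\leq y\lessdot s$. Suppose that $s$ has a second lower cover $z$ in $L'$. As $p\leq z<j\vee p$, we have $j\not\leq z$, and hence
\[
j\wedge z\leq j_*\leq y.
\]
Since $j\notin L'$, the lower covers $j,y,z$ of $s$ are distinct, and they form a redundant triple. This is impossible, so $s\in\JIrr(L')$.

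The map is injective on the elements $j>p$, and by \eqref{eq:up} it is injective on the elements $j\leq q$. Images of the first kind are join-irreducible in $L$. Images of the second kind are not, because they have the two lower covers $j$ and $y$. This proves the claim. Therefore
\[
|\JIrr(L)|\leq|\JIrr(L')|+1=\ell(L')+1=\ell(L),
\]
and $L$ is join-extremal by \eqref{eq:bound}. The last assertion follows from Theorem \ref{thm:onesided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twosided}]
The implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ are immediate. Under $(ii)$, Proposition \ref{prop:meet} applies to $L$ or to its dual. These have the same order complex, so $(v)$ holds. We have $(v)\Rightarrow(vi)\Rightarrow(vii)$ by \eqref{eq:general} and Lemma \ref{lem:cm}.

Under $(vii)$, Theorem \ref{thm:onesided} applies to both $L$ and its dual. With Lemma \ref{lem:markowsky}$(3)$, it shows that every interval is join-extremal and meet-extremal, which is $(iii)$. Next, $(iii)\Rightarrow(iv)\Rightarrow(v)$ by Proposition \ref{prop:EL} and \eqref{eq:general}. The final statement is Lemma \ref{lem:necessary} and its dual.
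\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Semidistrim and polygonal lattices}

\begin{corollary}\label{cor:semidistrim}
A polygonal lattice is shellable if and only if it is extremal. A semidistrim lattice is shellable if and only if it is trim. In both statements, shellability may be replaced by the sequential Cohen--Macaulay property.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:classes} and Theorem \ref{thm:twosided}, it remains to see that an extremal semidistrim lattice is left modular. This is known from the overlapping criterion of \cite[Section 3]{TW19}, and we recall the argument.

Let $x_0\lessdot\dots\lessdot x_n$ be a longest chain. By \cite[Section 3.3]{DW23}, the join-irreducible elements can be numbered so that $j_i\leq x_i$ and $\kappa(j_i)\geq x_{i-1}$. Fix $k$, and let $b\lessdot c$ have label $j_i$, so that $j_i\not\leq b$ and $c\not\leq\kappa(j_i)$. If $i\leq k$, then $j_i$ is below $c\wedge x_k$ but not below $b\wedge x_k$. If $i>k$, then $\kappa(j_i)$ is above $b\vee x_k$ but not above $c\vee x_k$. Hence $x_k$ is left modular.
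\end{proof}

\begin{example}\label{ex:cube}
In the Boolean lattice of subsets of $\{1,2,3\}$, subdivide the cover $\{1\}\lessdot\{1,2\}$ by a new element $w$. The result is a known extremal lattice of length $4$, which appears in both \cite{DW23} and \cite{Seg25}. Only $\one$ has three lower covers, only $\zero$ has three upper covers, and their pairwise meets and joins are as in the Boolean lattice. So this lattice is irredundant, and Theorem \ref{thm:twosided} applies to it.

However, it is not left modular, and thus not semidistrim. Indeed, repeated use of Lemma \ref{lem:restrict} shows that a maximal chain of left modular elements is a longest chain. The only longest chain contains $w$, and $w$ has the two comparable complements $\{3\}\lessdot\{2,3\}$.
\end{example}

\subsection{Join-congruence uniform lattices}

Segovia showed that in a shellable congruence normal lattice, each doubled set meets the spine of the lattice being doubled \cite[Section 3.3]{Seg25}. For join-congruence uniform lattices, this is the case $a=\zero$ of an exact criterion.

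\begin{theorem}\label{thm:doubling}
Let $L_0$ be the one-element lattice, and let $L_i=L_{i-1}[C_i]$ for $1\leq i\leq n$, where each $C_i$ is convex and has a minimum. Then $L_n$ is shellable if and only if, for every $i$ and every $a\in I(C_i)$, the set $C_i$ meets the spine of the interval $[a,\one]$ of $L_{i-1}$.
\end{theorem}

\begin{proof}
Let $C$ be a convex subset of a lattice $K$, with minimum $p$. If $(a,1)\in K[C]$, then convexity gives $(y,1)\in K[C]$ for all $y\geq a$. So the upper interval of $K[C]$ at $(a,1)$ is isomorphic to $[a,\one]$.

If $(a,0)\in K[C]$, that is, if $a\in I(C)$, then the upper interval at $(a,0)$ is the doubling of $[a,\one]$ at $C\cap[a,\one]$. This set is convex and has minimum $a\vee p$. By Lemma \ref{lem:doubling}, this upper interval is join-extremal if and only if $[a,\one]$ is join-extremal and $C$ meets its spine.

Every $a\in K$ occurs in at least one of the two cases. Hence all upper intervals of $K[C]$ are join-extremal if and only if the same holds for $K$, and $C$ meets the spine of $[a,\one]$ for each $a\in I(C)$. Since $L_n$ is join-semidistributive, the result follows from Theorem \ref{thm:onesided} by induction on $n$.
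\end{proof}

\begin{example}\label{ex:thirteen}
Let $N_5$ be the pentagon with maximal chains $\zero\lessdot s\lessdot\one$ and $\zero\lessdot u\lessdot v\lessdot\one$. The lattice $K=N_5\times\{0<1\}$ is congruence uniform and extremal. The convex set $C=\{(s,0),(s,1),(\one,0)\}$ has a minimum, and it meets the spine of $K$ at $(\one,0)$. So $K[C]$ is join-congruence uniform and join-extremal. For $a=(\zero,1)\in I(C)$, the interval of $K$ above $a$ is a pentagon, and $C$ meets it only in $(s,1)$, which is off its spine. By Theorem \ref{thm:doubling}, $K[C]$ is not shellable.

This $13$-element lattice is the join-semidistributive counterexample of \cite[Figure 2]{CS26}. The description by doublings shows that it also gives a negative answer to \cite[Question 5.3]{Seg25}, which asks whether join-extremal join-congruence uniform lattices are shellable.
\end{example}

Theorem \ref{thm:onesided} also shows that no smaller example exists.

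\begin{proposition}
Every join-extremal join-semidistributive lattice with at most $12$ elements is shellable.
\end{proposition}

\begin{proof}
Let $L$ be a smallest join-extremal join-semidistributive lattice that is not shellable. Write $L=[\zero,m]\sqcup[j,\one]$ as in Lemma \ref{lem:markowsky}. The lattice $[\zero,m]$ is join-extremal and smaller than $L$, so it is shellable. By Theorem \ref{thm:onesided}, $[a,m]$ is join-extremal for all $a\leq m$. The coatom $m$ is left modular by Lemmas \ref{lem:markowsky}$(2)$ and \ref{lem:criterion}. Lemmas \ref{lem:restrict} and \ref{lem:prime} then show that $[a,\one]$ is join-extremal for all $a\leq m$.

So some $[a,\one]$ with $a\geq j$ is not join-extremal, and $[j,\one]$ is not shellable. A lattice with at most five elements is distributive, $N_5$ or $M_3$, hence shellable. Thus $[j,\one]$ has at least six elements. By Lemma \ref{lem:markowsky}$(2)$, the map $y\mapsto y\wedge m$ is an order embedding of $[j,\one]$ into $[\zero,m]$. It is not onto, since $[\zero,m]$ is shellable. Therefore $|L|\geq6+7=13$.
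\end{proof}

\section{Open questions}\label{sec:questions}

Congruence normal lattices need not be lower split, and Theorem \ref{thm:split} fails for them. To see this, double the set $C$ of nonempty proper subsets in the Boolean lattice on $\{1,2,3\}$. The result is graded of length $4$. The order complex of each open interval of length $3$ is a path, and that of the proper part $C\times\{0<1\}$ is an annulus. So the lattice is skeleton-connected, but it is not sequentially Cohen--Macaulay.

\begin{question}
Is every sequentially Cohen--Macaulay congruence normal lattice shellable? Can shellability of congruence normal lattices be decided in polynomial time?
\end{question}

Segovia's formula for the order dimension of a semidistributive extremal lattice \cite[Theorem 1.5]{Seg25} fails for the lattice of Example \ref{ex:cube}, as noted in that paper.

\begin{question}
How can the order dimension of an irredundant extremal lattice be read from its Galois graph?
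\end{question}

\end{document}
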